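\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,times}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\po}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{{\rm loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
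\numberwithin{equation}{section}

\begin{document}

\title[Failure of Homogenization for Conservation Laws]
{Failure of Homogenization for Scalar Conservation Laws in Periodic and Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that uniformly bounded entropy solutions of a scalar conservation law with a real-analytic periodic flux need not have a weak limit as the period tends to zero. The example is explicit and three-dimensional, and convergence fails for an open dense set of non-oscillatory data. It comes from a planar equation with a genuinely nonlinear flux and a stiff quasi-periodic force, for which we compute two different subsequential limits for almost every frequency. In stationary ergodic media, homogenization can fail even in the presence of viscosity. In the positive direction, we prove almost sure homogenization for general stationary ergodic fluxes whenever the data have relatively compact orbits under the cell dynamics.
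\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

We study three homogenization problems for the conservation law
\begin{equation}\label{e1.1}
\po_tu^\ve+\Div_x A\left(\frac x\ve,u^\ve\right)=\nu\ve\Delta u^\ve
\quad\text{in } Q=(0,\infty)\times\R^d,\qquad \nu\ge0 .
\end{equation}
The flux $A(y,\xi)$ and its derivatives up to order three are always continuous, and bounded for bounded $\xi$. We call \eqref{e1.1} with $\ve=1$ the \emph{cell equation} and write its variables as $(\tau,y)$. Data are \emph{well prepared} if, at each macroscopic point, they are a steady solution of the cell equation. The symbol $\wto$ stands for weak-$\star$ convergence in $L^\infty$.

\begin{definition}
A bounded function $u\in C([0,\infty);L^1_\loc(\R^d))$ is an entropy solution of \eqref{e1.1} if, for every $k\in\R$, in the sense of distributions,
\begin{multline*}
\po_t|u-k|+\Div\bigl[\sgn(u-k)\bigl(A(\tfrac x\ve,u)-A(\tfrac x\ve,k)\bigr)\bigr]\\
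+\sgn(u-k)\Div\bigl[A(\tfrac x\ve,k)\bigr]\le\nu\ve\Delta|u-k| .
\end{multline*}
\end{definition}

All three problems bear on one question. If the entropy solutions $u^\ve$ are bounded uniformly in $\ve$, must they have a weak limit? We show that the answer is no.

Our first problem is a conservation law with a stiff oscillatory force. Such equations were homogenized by E and Serre \cite{ES}, by Ambrosio and Frid \cite{AF} and, with multiplicative noise, by Frid, Karlsen and Marroquin \cite{FKM}. In \cite{FKM} the force may be almost periodic, but the components of the flux are monotone and the data are well prepared. We drop these two restrictions and consider, in the plane,
\begin{gather}
\po_tu^\ve+\po_{x_1}\sin u^\ve+\po_{x_2}\frac{(u^\ve)^2}2=\frac1\ve V'\left(\frac{x_1}\ve\right),\label{e1.2}\\
V(y)=\tfrac12\cos2\pi(y+\theta_1)+\tfrac12\cos2\pi(\alpha y+\theta_2),\notag
\end{gather}
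where $\alpha$ is irrational and $\theta\in\T^2=\R^2/\Z^2$. The initial condition is
\begin{equation}\label{e1.3}
u^\ve(0,x)=u_0(x)=-\frac\pi2\sgn x_2 .
\end{equation}

\begin{theorem}\label{T:1}
The entropy solutions of \eqref{e1.2}--\eqref{e1.3} satisfy $|u^\ve|\le3\pi/2$. Let $p_n/q_n$ be reduced fractions with $q_n|q_n\alpha-p_n|\to0$, and put $\ve_n=(q_n\alpha-p_n)^2/q_n$. Then, for any phases $\theta$, which may depend on $n$,
\[
u^{\ve_n}\wto
\begin{cases}
u_0(x)&\text{if every $p_n+q_n$ is even},\\
u_0(x)\,1_{\{|x_2|>\pi t/2\}}&\text{if every $p_n+q_n$ is odd}.
\end{cases}
\]
Sequences of both kinds exist for Lebesgue almost every $\alpha$, and for $\alpha=\tanh1$. For such $\alpha$ and every $\theta$, the family $u^\ve$ has no weak limit as $\ve\to0$.
\end{theorem}

One more dimension makes the example periodic.

\begin{theorem}\label{T:2}
Let $d\ge3$ and $\nu=0$, and let $\alpha$ admit sequences of both kinds. Consider the $\Z^d$-periodic flux
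\begin{equation}\label{e1.4}
A=\bigl(J,\tfrac12\xi^2,\alpha J,0,\dots,0\bigr),\qquad
J(y,\xi)=\sin\xi-\tfrac12\cos2\pi y_1-\tfrac12\cos2\pi y_3 .
\end{equation}
Let $X$ be the set of measurable $u_0:\R^d\to[-\pi/2,\pi/2]$, with the topology of $L^1_\loc$. For $u_0\in X$, the entropy solutions of \eqref{e1.1} with datum $u_0$ satisfy $|u^\ve|\le3\pi/2$. The set of $u_0$ for which $u^\ve$ has no weak limit is open and dense in $X$. In particular, it contains functions in $C_c^\infty(\R^d)$.
\end{theorem}

Our second problem is the viscous one, $\nu>0$, which in periodic media is homogenized to a scalar conservation law \cite{Da1,Da2}. We place it in a random medium. Let $(\Om,\mathcal F,\mathbb P)$ be a countably generated probability space with a jointly measurable, measure preserving, ergodic action $(T_y)_{y\in\R^d}$. A \emph{stationary ergodic flux} has the form $A(T_y\om,\xi)$, with $A$ measurable and the above bounds uniform in $\om$.

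\begin{theorem}\label{T:3}
Let $d=2$, $\nu=1$ and $u_0=-\frac12\sgn x_2$. There are a smooth stationary ergodic flux and a deterministic sequence $\ve_n\to0$ such that the solutions of \eqref{e1.1} with datum $u_0$ satisfy $|u^\ve|\le1$ and, almost surely,
\[
u^{\ve_{2n}}\wto u_0(x),\qquad u^{\ve_{2n+1}}\wto u_0(x)\,1_{\{|x_2|>t\}} .
\]
\end{theorem}

The third problem is to find what remains true for a general stationary ergodic flux, with any $d$ and any $\nu\ge0$. Call $w\in L^\infty(\Om)$ a \emph{steady state} if $w(T_y\om)$ is a.s.\ an entropy solution of the cell equation. As in \cite{Da3}, we work between two steady states $w_-\le w_+$, and we set
\[
\cV=\{v\in L^1(\Om):w_-\le v\le w_+\},\qquad \|v\|=\EE|v| .
\]
By uniqueness, the solution of the cell equation with datum $v(T_y\om)$, $v\in\cV$, has the form $(S_\tau v)(T_y\om)$. Let $\cC$ be the set of $v\in\cV$ whose orbit $\{S_\tau v\}_{\tau\ge0}$ is relatively compact in $L^1(\Om)$. Lemma~\ref{L:5.1} provides a retraction $\Pi$ of $\cC$ onto a set $\cR$ of states with almost periodic orbits, such that $\|S_\tau v-S_\tau\Pi v\|\to0$. Steady states in $\cV$ belong to $\cR$. For $v,v'\in\cR$ we define
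\[
\mathcal Q(v,v')=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau
\EE\Bigl[\sgn(S_sv-S_sv')\bigl(A(\cdot,S_sv)-A(\cdot,S_sv')\bigr)\Bigr]ds .
\]
We prescribe
\begin{equation}\label{e1.5}
u^\ve(0,x)=u_0(x,T_{x/\ve}\om),\qquad u_0(x,\om)=v_0(\zeta(x),\om).
\end{equation}
Here $\zeta:\R^d\to\R^k$ is measurable, $v_0(z,\om)$ is continuous in $z$, and $v_0(z,\cdot)\in\cV$ for every $z$.

\begin{definition}\label{D:eff}
A measurable map $U:Q\to\cR$ is an effective solution with datum $U_0:\R^d\to\cR$ if, for all $v\in\cR$ and $0\le\varphi\in C_c^\infty(\R^{1+d})$,
\[
\int_Q\|U-v\|\,\po_t\varphi+\mathcal Q(U,v)\cdot\nabla\varphi\,dx\,dt
+\int_{\R^d}\|U_0-v\|\,\varphi(0,x)\,dx\ge0 .
\]
\end{definition}

\begin{theorem}\label{T:4}
Assume that $v_0(z,\cdot)\in\cC$ for every $z$. There is a unique effective solution $U$ with datum $\Pi u_0(x,\cdot)$. For each $v\in\cR$, the entropy solutions of \eqref{e1.1}, \eqref{e1.5} satisfy, almost surely,
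\begin{equation}\label{e1.6}
\bigl|u^\ve(t,x)-(S_{t/\ve}v)(T_{x/\ve}\om)\bigr|\wto\|U(t,x)-v\| .
\end{equation}
In particular, taking $v=w_-$, we have $u^\ve\wto\EE\,U(t,x)$ almost surely.
\end{theorem}

Call a flux \emph{genuinely nonlinear} if, for a.e.\ $y$ and every $e\in\R^d\setminus\{0\}$, the function $e\cdot A(y,\cdot)$ is affine on no interval.

\begin{corollary}\label{C:1}
The conclusion of Theorem~\ref{T:4} holds in the following cases.
\begin{enumerate}
\item[(a)] The data are well prepared. If $\Div_yA=0$, this covers every $u_0\in L^\infty(\R^d)$.
\item[(b)] The flux is periodic and genuinely nonlinear, $\nu=0$, and the data \eqref{e1.5} are arbitrary. Here $\Om=\T^d$ and the convergence holds for every $\om$.
\end{enumerate}
\end{corollary}

The flux in \eqref{e1.2} is genuinely nonlinear. So in (b) periodicity cannot be weakened to quasi-periodicity, by Theorem~\ref{T:1}, and genuine nonlinearity cannot be dropped, by Theorem~\ref{T:2}. We leave open the case of degenerate periodic fluxes in $d=2$. Our equations contain no Brownian noise. The first example uses the fact that $V$ and the sine have the same amplitude, and we do not claim that it survives perturbations of the flux.

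We now turn to earlier work. For $d=1$, equation \eqref{e1.1} is the derivative of a Hamilton--Jacobi equation. It homogenizes by \cite{LPV} in periodic media, by \cite{ATY,Gao} in stationary ergodic media, and by \cite{Dav,KY} when viscosity is added. The dimension in Theorems~\ref{T:1} and~\ref{T:3} is therefore the lowest possible. For $d\ge2$, incompressible transport was treated in \cite{E,HX}, and fluxes of special form in \cite{E,AF,FKM}. The closest general result is due to Dalibard \cite{Da3}. She proved convergence for arbitrary periodic fluxes and well-prepared data, found that the limit need not obey a scalar law, and left ill-prepared data open. Theorem~\ref{T:2} shows that for such data there may be no limit at all. Corollary~\ref{C:1}(a) carries her convergence theorem to random media. Part (b) gives a form of her conjecture that strongly nonlinear equations prepare their own data, with almost periodic profiles in place of steady ones.

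For nonconvex Hamilton--Jacobi equations in random media, counterexamples were given by Ziliotto \cite{Zi} and, with viscosity, in \cite{FFZ,Jin}. Our examples share with them the idea of a medium that behaves differently on different scales. Coercive Hamilton--Jacobi equations, however, always homogenize in periodic media \cite{LPV}.

The mechanism behind Theorems~\ref{T:1}--\ref{T:3} is the following. The excess and the deficit of $u^\ve$ relative to a steady solution behave as two species that annihilate on contact. In the direction $x_1$, each species queues behind its own bottlenecks, as is familiar from disordered traffic models \cite{Krug}, and fills stripes covering half of the plane. In the direction $x_2$, the species move towards each other. On some scales the two families of stripes coincide, and the species annihilate. On others they are complementary, and the species pass through each other. For Theorem~\ref{T:4} we use two-scale Young measures \cite{E,AF,ZP} and a rigidity argument as in \cite{Da3}. We combine these with the Hilbert space view of level sets due to Brenier \cite{Br}, and with the description of compact orbits of contractions due to Dafermos and Slemrod \cite{DS}.

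Section~\ref{S:2} collects the common tools. Section~\ref{S:3} treats the stiff force and the periodic example, and Section~\ref{S:4} the viscous example. Theorem~\ref{T:4} is proved in Section~\ref{S:5}, using a uniqueness result established in Section~\ref{S:6}.

\section{Kato's inequality and the annihilation system}\label{S:2}

We use the following facts, due to Kru\v zkov \cite{Kr} for $\nu=0$ and classical for $\nu>0$. A datum lying between two bounded steady solutions generates a unique entropy solution, and ordered data give ordered solutions. If $u,v$ are entropy solutions in an open set, they satisfy there Kato's inequality
\begin{equation}\label{e2.1}
\po_t(u-v)_++\Div\bigl[1_{\{u>v\}}\bigl(A(\tfrac x\ve,u)-A(\tfrac x\ve,v)\bigr)\bigr]\le\nu\ve\Delta(u-v)_+ .
\end{equation}
With $\varpi(x)=\exp(-\sqrt{1+|x|^2})$, it follows for solutions in $Q$ that
\begin{equation}\label{e2.2}
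\int|u-v|(t)\,\varpi\,dx\le e^{Ct}\int|u-v|(0)\,\varpi\,dx .
\end{equation}
The constant depends on a bound for $u$ and $v$, but not on $\ve\le1$. When $\nu=0$, the speed of propagation is bounded in the same way, and entropy solutions are vanishing viscosity limits.

Both counterexamples will be reduced to the next lemma. We abbreviate $\po_i=\po_{x_i}$.

\begin{lemma}\label{L:2.1}
Let $d=2$ and $c,\rho>0$. Let $0\le P,N\in L^\infty(Q)$ and a Radon measure $m\ge0$ on $[0,\infty)\times\R^2$ satisfy
\begin{equation}\label{e2.3}
\begin{gathered}
\po_tP+c\,\po_2P=-m=\po_tN-c\,\po_2N,\\
P_0=\rho1_{\{x_2<0\}},\qquad N_0=\rho1_{\{x_2>0\}},
\end{gathered}
\end{equation}
in the weak form that includes the initial data $P_0,N_0$.
\begin{enumerate}
\item[(a)] If $P+N\le\rho$, then $P-N=-\rho\sgn x_2$.
\item[(b)] If $m=0$ in $\{t>0\}$, then $P-N=-\rho\sgn(x_2)1_{\{|x_2|>ct\}}$.
\end{enumerate}
\end{lemma}

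\begin{proof}
(a) Put $z=\rho-P+N$ and $j=\rho-P-N$. Then $\po_tz+c\,\po_2j=0$ and $0\le j\le z$, and $z$ vanishes initially on $\{x_2<0\}$. The function $\phi=e^{x_2-|x_1|}(-x_2)_+$ satisfies $\po_2\phi\le\phi$, so $\frac d{dt}\int z\phi\le c\int z\phi$. Hence $z=0$ on $\{x_2<0\}$. The other half-plane is symmetric.

(b) Test with $(1-t/s)_+\phi(x)$, $\phi\ge0$, and let $s\to0$. Since $P,N\ge0$, the part of $m$ on $\{t=0\}$ is dominated by both $P_0\,dx$ and $N_0\,dx$, so it vanishes. Thus $P$ and $N$ are freely transported.
\end{proof}

\section{Stiff quasi-periodic force, proof of Theorems \ref{T:1} and \ref{T:2}}\label{S:3}

The functions $1\pm V$ are nonnegative with bounded second derivatives, so $|V'|\le C\sqrt{1-V^2}$. Therefore
\[
w=\arcsin V,\qquad w_\pm=\pm\pi-w
\]
are Lipschitz. Each has sine equal to $V$, so they are steady entropy solutions. Since $w_-\le-\pi/2\le w\le\pi/2\le w_+$, comparison gives $w_-\le u^\ve\le w_+$ and $|u^\ve|\le3\pi/2$.

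From now on $\ve=\ve_n$ and $u=u^{\ve_n}$, and we often omit the index $n$. We put $y=x_1/\ve$ and regard functions and sets of $y$ as functions and sets in $Q$. All estimates are uniform in $\theta$. Set
\[
P_n=(u-w)_+,\qquad N_n=(w-u)_+,\qquad J^\pm=(\sin u-V)_\pm .
\]
Between $w_-$ and $w_+$, the quantity $\sin u-V$ has the sign of $u-w$. So \eqref{e2.1} gives a measure $m_n\ge0$ such that
\begin{equation}\label{e3.1}
\begin{aligned}
\po_tP_n+\po_1J^++\po_2\bigl(\tfrac{u+w}2P_n\bigr)&=-m_n,\qquad&0\le J^+\le1-V,\\
\po_tN_n+\po_1J^-+\po_2\bigl(\tfrac{u+w}2N_n\bigr)&=-m_n,&0\le J^-\le1+V.
\end{aligned}
\end{equation}
The measure is the same in both lines because $u$ and $w$ are weak solutions. The problem is invariant under $(u,V,x_2)\mapsto(-u,-V,-x_2)$, which shifts $\theta$ by $(\frac12,\frac12)$ and exchanges $P_n$ with $N_n$. Each statement below therefore needs a proof for the sign $+$ only.

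We first locate the bottlenecks, the points where $1\mp V$ is very small. Let
\[
\ell=|q\alpha-p|^{-1},\qquad\phi(y)=q(\alpha y+\theta_2)-p(y+\theta_1),
\]
so that $|\phi'|=1/\ell$ and $q/\ell\to0$. Define
\[
Z^+=\{\phi\in\Z\},\qquad Z^-=\{\phi+\tfrac{q-p}2\in\Z\},\qquad E^\pm=Z^\pm+(-\tfrac\ell2,0).
\]
The sets $Z^\pm$ are translates of $\ell\Z$. They coincide if $p+q$ is even, and they differ by $\ell/2$ if $p+q$ is odd.

\begin{lemma}\label{L:3.1}
There are $C,c_0>0$, independent of $n$ and $\theta$, such that:
\begin{enumerate}
\item[(i)] for each $z\in Z^\pm$ there is $b\in[z,z+q)$ with $1\mp V(b)\le C\ell^{-2}$;
\item[(ii)] $1\mp V(y)\ge c_0\dist(y,Z^\pm)^2/(q\ell)^2$ for all $y$;
\item[(iii)] $\int_Iw\,dy=o(\ell)$, uniformly over intervals $I$ of length at most $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\Theta(y)=(y+\theta_1,\alpha y+\theta_2)\in\T^2$ we have $1-V=\sin^2\pi\Theta_1+\sin^2\pi\Theta_2$.

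If $z\in Z^+$, then $\Theta(z)$ lies in the subgroup $\{q\Theta_2=p\Theta_1\}$. Since $p$ and $q$ are coprime, this subgroup is the circle $\{s(1,p/q):0\le s<q\}$. Choose $s\in[0,q)$ with $\Theta(z)+s(1,p/q)=0$. Then $\Theta(z+s)=(0,s(\alpha-p/q))$ and $|s(\alpha-p/q)|\le1/\ell$, which proves (i).

For (ii), note that
\[
\frac{\dist(y,Z^+)}\ell=\dist(\phi(y),\Z)\le q\dist(\Theta_2,\Z)+|p|\dist(\Theta_1,\Z)\le Cq\sqrt{1-V}.
\]

Finally, $w$ is a continuous function of $\Theta$ that changes sign under the shift by $(\frac12,\frac12)$, so it has mean zero on $\T^2$. Its averages along the irrational flow converge uniformly, and $\ell\to\infty$. This gives (iii).
\end{proof}

Put $\delta=(q/\ell)^{1/4}$, $\gamma=c_0\delta^2/(2q^2)$ and $\lambda=\ve\ell=1/(q\ell)$. Thus $\lambda$ is the spacing of $Z^\pm$ in the variable $x_1$. We have
\begin{gather}
1\mp V\ge2\gamma\quad\text{wherever }\dist(y,Z^\pm)\ge\delta\ell,\label{e3.2}\\
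\delta\to0,\qquad\gamma\to0,\qquad\ell^{-2}=o(\lambda),\qquad\lambda=o(\gamma).\label{e3.3}
\end{gather}
Indeed, $\ell^{-2}/\lambda=\delta^4$ and $\lambda/\gamma=2\delta^2/c_0$. The last two relations in \eqref{e3.3} mean that in unit time the mass can reach a bottleneck but cannot cross it.

\begin{lemma}[formation of queues]\label{L:3.2}
We have $P_n1_{\R\setminus E^+}\to0$ and $N_n1_{\R\setminus E^-}\to0$ in $L^1_\loc(Q)$.
\end{lemma}

\begin{proof}
Let $U(\tau,y)$ be the entropy solution of $U_\tau+(\sin U-V)_y=0$ with $U(0)=\pi/2$. Then $w\le U\le w_+$ and $P_n\le U(t/\ve,y)-w$. It suffices to show that
\begin{equation}\label{e3.4}
\int_z^{z+\ell/2}\bigl(U(t/\ve,y)-w(y)\bigr)\,dy=o(\ell),
\end{equation}
uniformly for $z\in Z^+$ and for $t$ in compact subsets of $(0,\infty)$.

Let $F$ be the viscosity solution of
\begin{equation}\label{e3.5}
F_\tau=\cos F_y-V(y),\qquad F(0,\cdot)=0 .
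\end{equation}
Then $U=\pi/2-F_y$, because this identity holds for the viscous approximations. Consequently $|F_y|\le\pi$ and $0\le F_\tau\le1-V$. With $b$ as in Lemma~\ref{L:3.1}(i),
\begin{equation}\label{e3.6}
F(t/\ve,z)\le F(t/\ve,b)+\pi q\le\frac{Ct}{\ve\ell^2}+\pi q=O(q)=o(\ell).
\end{equation}

On $[y_1,y_2]=[z+\delta\ell,z+(1-\delta)\ell]$, the function $r=\arccos(V+\gamma)$ is defined, by \eqref{e3.2}. It equals $\pi/2-w+o(1)$ uniformly. Let
\[
\Phi(y)=\min\Bigl\{\int_{y_1}^yr,\ \int_y^{y_2}r\Bigr\}.
\]
Every $s$ in the superdifferential of $\Phi$ at $y$ satisfies $|s|\le r(y)$, and hence $\cos s-V(y)\ge\gamma$. So $\Phi(y)+\gamma\tau-\pi\ell$ is a viscosity subsolution of \eqref{e3.5}. It is nonpositive on the parabolic boundary of $[0,\pi\ell/\gamma]\times[y_1,y_2]$, while $F\ge0$. By comparison and $F_\tau\ge0$, we get $F(\tau,\cdot)\ge\Phi$ for $\tau\ge\pi\ell/\gamma$. This applies to $\tau=t/\ve$ for large $n$, since $\lambda=o(\gamma)$. By Lemma~\ref{L:3.1}(iii),
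\begin{equation}\label{e3.7}
F(t/\ve,z+\ell/2)\ge\pi\ell/4-o(\ell).
\end{equation}
The integrand in \eqref{e3.4} is nonnegative and equals $\pi/2-w-F_y$. So \eqref{e3.4} follows from \eqref{e3.6}, \eqref{e3.7} and Lemma~\ref{L:3.1}(iii).
\end{proof}

Fix any $0\le\varphi\in C_c^\infty((0,\infty)\times\R)$ and write $[f](y)=\iint f\,\varphi(t,x_2)\,dt\,dx_2$. Constants may now depend on $\varphi$.

\begin{lemma}[the limit system]\label{L:3.3}
We have $[J^\pm]\le C\lambda$ a.e. Every subsequence has a further subsequence along which $(P_n,N_n,m_n)$ converges weakly to a solution $(P,N,m)$ of \eqref{e2.3} with $c=\rho=\pi/2$. Along it, $u\wto P-N$.
\end{lemma}

\begin{proof}
By \eqref{e3.1}, $\frac d{dy}[J^+]\le C\ve$ and $[J^+]\le C(1-V)$. Every $y$ has, within distance $2\ell$ on its left, a point $b$ as in Lemma~\ref{L:3.1}(i). Hence $[J^+]\le C(\ell^{-2}+\ve\ell)\le C\lambda$. In particular $J^\pm\to0$ in $L^1_\loc$.

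Next,
\[
\tfrac{u+w}2P_n-\tfrac\pi2P_n=-\tfrac12(\pi-w-u)(u-w)_+ .
\]
On the compact set $\{|w|\le\pi/2,\ w\le u\le\pi-w\}$, the right-hand side is a continuous function of $(w,u)$ that vanishes wherever $\sin u-\sin w$ does. So it tends to zero in $L^1_\loc$. Symmetrically, $\frac{u+w}2N_n+\frac\pi2N_n\to0$.

The measures $m_n$ are locally bounded on $[0,\infty)\times\R^2$, by \eqref{e3.1}. Since $w\wto0$, the initial values of $P_n,N_n$ converge weakly to $P_0,N_0$. We can now pass to the limit in \eqref{e3.1} and in $u=w+P_n-N_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
We identify each limit given by Lemma~\ref{L:3.3}.

\emph{Even case.} Here $E^+=E^-=:E$. Let $E'=\{y\in E:\dist(y,Z^+)>\delta\ell\}$. By \eqref{e3.2}, the functions $k_\pm=\arcsin(V\pm\gamma)$ are smooth steady solutions on $E'$, and $k_\pm-w\to0$ uniformly. Put
\[
\chi^+=1_{E'}1_{\{u>k_+\}},\qquad\chi^-=1_{E'}1_{\{u<k_-\}} .
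\]
We have $\chi^++\chi^-\le1_E$, $P_n\le\pi-2w$ and $N_n\le\pi+2w$. With Lemma~\ref{L:3.2}, this gives
\begin{equation}\label{e3.8}
P_n+N_n\le\pi1_E-2w\chi^++2w\chi^-+e_n,\qquad e_n\to0\text{ in }L^1_\loc .
\end{equation}

We claim that $w\chi^\pm\wto0$. On a component $I$ of $E'$, inequality \eqref{e2.1} for $u$ and $k_+$ yields
\[
\frac d{dy}\bigl([\chi^+J^+]-\gamma[\chi^+]\bigr)\le C\ve .
\]
Since $[J^+]\le C\lambda$ and $\ve|I|\le\lambda$, the bounded function $[\chi^+]$ differs on $I$ from a nondecreasing function by $O(\lambda/\gamma)=o(1)$. The second mean value theorem and Lemma~\ref{L:3.1}(iii) give $\int_Iw[\chi^+]\,dy=o(\ell)$, uniformly in $I$. In the variable $x_1$ there is one component per length $\lambda\to0$, and $\varphi$ is arbitrary. The claim follows.

As $1_E\wto\frac12$, \eqref{e3.8} gives $P+N\le\pi/2$, and Lemma~\ref{L:2.1}(a) applies.

\emph{Odd case.} Choose a point $b$ as in Lemma~\ref{L:3.1}(i) for each point of $Z^+$ and of $Z^-$. For large $n$ these alternate, $b_j^+<b_j^-<b_{j+1}^+$. The interval $I_j=[b_j^+,b_j^-]$ meets $E^+$ in a set of length at most $q=o(\ell)$.

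Test the first line of \eqref{e3.1} with $\varphi(t,x_2)$ times trapezoidal functions of $x_1$ that decrease to the indicator of $\ve I_j$. The flux through the right endpoint has a favourable sign. The flux through the left endpoint is at most $C(1-V(b_j^+))$. Thus
\[
\int_{\{x_1\in\ve I_j\}}\varphi\,dm_n\le C\int_{\ve I_j}\iint_{\operatorname{supp}\varphi}P_n\,dt\,dx_2\,dx_1+C\ell^{-2}.
\]
Sum over the $O(1/\lambda)$ intervals that meet a given bounded range of $x_1$. The sum tends to zero by Lemma~\ref{L:3.2} and \eqref{e3.3}. The second line of \eqref{e3.1} gives the same conclusion for the intervals $[b_j^-,b_{j+1}^+]$. The two families cover $\R$, so $m=0$ in $\{t>0\}$, and Lemma~\ref{L:2.1}(b) applies.

\emph{Existence of both kinds of sequences.} Let $\alpha=[a_0;a_1,a_2,\dots]$, and now let $p_j/q_j$ denote its convergents, so that $q_j|q_j\alpha-p_j|<1/a_{j+1}$. The numbers $s_j=p_j+q_j$ satisfy $s_j=a_js_{j-1}+s_{j-2}$. Two consecutive ones are never both even, because $s_jq_{j-1}-s_{j-1}q_j=\pm1$. Hence, if $a_j$ is odd, both parities occur among $s_{j-2},s_{j-1},s_j$.

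It therefore suffices that $\min\{a_{j-1},a_j,a_{j+1}\}$ be unbounded along the indices with $a_j$ odd. This holds for $\tanh1=[0;1,3,5,7,\dots]$. It also holds for almost every $\alpha$, since by ergodicity of the Gauss map every finite block occurs among its partial quotients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Replace the coordinate $x_3$ by $s=x_3-\alpha x_1$. Equation \eqref{e1.1} with the flux \eqref{e1.4} becomes \eqref{e1.2} with $\theta=(0,s/\ve)$, and $s,x_4,\dots,x_d$ are parameters. Its entropy solution is obtained by solving \eqref{e1.2} for each value of the parameters, so $|u^\ve|\le3\pi/2$. For the datum \eqref{e1.3}, Theorem~\ref{T:1} applies for each $s$. By dominated convergence, $u^\ve$ has the same two subsequential limits. Since the phases are arbitrary, the same is true, up to translation, for every translate of this datum.

Given $u_0\in X$, replace it in a small ball by the translate of \eqref{e1.3} whose jump passes through the centre. By finite speed of propagation, the new solutions have two different subsequential limits in a cone over the ball. So the data without a limit are dense. By \eqref{e2.2}, the data with a limit form a closed set. Finally, $C_c^\infty\cap X$ is dense in $X$.
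\end{proof}

\section{Viscous random flux, proof of Theorem \ref{T:3}}\label{S:4}

Diffusion crosses short obstacles, so we now use long ones. Fix a smooth $h:\R\to[0,1]$ that is positive exactly on $(0,1)$. Fix also a smooth $B:\R\to[0,1]$ with $B=0$ on $(-\infty,1]$ and $B=1$ on $[2,\infty)$. Let $\ell_0=1$. For $n\ge1$ set
\[
\delta_n=2^{-n-4},\qquad\eta_n=\min\Bigl\{\frac{\delta_n}{\ell_{n-1}},\ \min_{[\delta_n,1-\delta_n]}h\Bigr\},
\]
and choose an integer multiple $\ell_n$ of $\ell_{n-1}$ with $\ell_n\ge\eta_n^{-8}$. Then
\begin{equation}\label{e4.1}
\max\{\ell_{n-1},\delta_n^{-1},\eta_n^{-1}\}\le\ell_n^{1/8}.
\end{equation}
Put $\ve_n=\ell_n^{-3/2}$ and $\beta_n(y)=B\bigl(\dist(y,\ell_n\Z)/(\delta_n\ell_n)\bigr)$.

Let $\Om$ be the inverse limit of the circles $\R/\ell_n\Z$, with Haar measure, and let $T_y(\om_n)_n=(\om_n+y_1)_n$. This action is ergodic, because the image of $\R$ is a dense subgroup. For $y\in\R$ define
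\[
b^+(y)=\prod_{n\ge1}\beta_n(y+\om_n),\qquad b^-(y)=\prod_{n\ge1}\beta_n\Bigl(y+\om_n+\frac{n\ell_n}2\Bigr).
\]
The partial products $b_n^\pm$ decrease, and $\sum_n\|\beta_n^{(k)}\|_\infty<\infty$ for each $k\ge1$. So $b^\pm$ are smooth, with derivatives bounded uniformly in $\om$. Our flux is
\[
A_1=b^+(y_1)h(\xi)-b^-(y_1)h(-\xi),\qquad A_2=\xi^2 .
\]
The constants $-1,0,1$ are solutions, so $|u^\ve|\le1$.

The probability that $b^+\ne b_n^+$ or $b^-\ne b_n^-$ somewhere in $[-\ell_n^2,\ell_n^2]$ is at most $C\sum_{j>n}(\delta_j+\ell_n^2/\ell_j)\le C2^{-n}$. Hence, almost surely, for large $n$ the equations with coefficients $b^\pm$ and $b_n^\pm$ and with $\ve=\ve_n$ coincide on $\{|x_1|<\ell_n^{1/2}\}$. Testing \eqref{e2.1} with a truncation of $\varpi$ shows that their solutions differ by $o(1)$ in $L^1_\loc$. We may therefore let $u$ be the solution with coefficients $b_n^\pm$.

We drop the index $n$ from $\ve,\ell,\delta,\eta$, and put $y=x_1/\ve$ and $\lambda=\ve\ell=\ell^{-1/2}$. Let
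\[
Z^+=-\om_n+\ell\Z,\qquad Z^-=Z^++\tfrac{n\ell}2,\qquad E^\pm=Z^\pm+(-\tfrac\ell2,0).
\]
Then $b_n^\pm=0$ within distance $\delta\ell$ of $Z^\pm$. With $P_n=u_+$, $N_n=u_-$ and $J^\pm=b_n^\pm h(\pm u)$, Kato's inequality gives $m_n\ge0$ such that
\begin{equation}\label{e4.2}
\begin{aligned}
\po_tP_n+\po_1J^++\po_2P_n^2-\ve\Delta P_n&=-m_n,\\
\po_tN_n+\po_1J^--\po_2N_n^2-\ve\Delta N_n&=-m_n.
\end{aligned}
\end{equation}
Again the two signs are treated alike. The function $a=b_{n-1}^+$ has period $\ell_{n-1}$ and mean $\bar a\ge1-4\sum_j\delta_j\ge\frac12$. Let $\psi$ be the periodic solution of $\psi''=\bar a-a$ with $\max\psi=0$. Then $|\psi'|\le\ell_{n-1}$ and $|\psi|\le\ell_{n-1}^2$.

\emph{Step 1: queues.} Let $F$ solve
\begin{equation}\label{e4.3}
F_\tau=b_n^+h(\tfrac12-F_y)+F_{yy},\qquad F(0,\cdot)=0 .
\end{equation}
Then $U=\frac12-F_y$ solves the cell equation with datum $\frac12$, so $0\le P_n\le U(t/\ve,y)$. Since $0$ is a subsolution of \eqref{e4.3}, we have $F\ge0$ and $F_\tau\ge0$.

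Let $\Gamma(y)=|y|/2$ for $|y|\ge\delta\ell$, and $\Gamma(y)=(y^2+\delta^2\ell^2)/(4\delta\ell)$ otherwise. Fix $z\in Z^+$. The product $b_n^+(y)h(\frac12-\Gamma'(y-z))$ vanishes identically, so $\Gamma(y-z)+\tau/(2\delta\ell)$ is a supersolution. By \eqref{e4.1},
\begin{equation}\label{e4.4}
F(t/\ve,z)\le\delta\ell+t\ell^{1/2}/\delta=o(\ell).
\end{equation}
On $I=[z+2\delta\ell,z+(1-2\delta)\ell]$ we have $b_n^+=a$. There we set
\[
\Phi(y)=(1-4\delta)\bigl(\Gamma(\tfrac\ell2-2\delta\ell)-\Gamma(y-z-\tfrac\ell2)\bigr)+\eta\psi(y).
\]
Then $\Phi\le\ell$ in $I$ and $\Phi\le0$ on $\po I$. Also $|\Phi'|\le\frac12-\delta$, so
\[
a\,h(\tfrac12-\Phi')+\Phi''\ge a\eta+\eta(\bar a-a)-\frac1{2\delta\ell}\ge\frac\eta4 .
\]
Comparing $F$ with $\Phi+\eta\tau/4-\ell$ on $[0,4\ell/\eta]\times I$, we get $F(\tau,\cdot)\ge\Phi$ for $\tau\ge4\ell/\eta$. Since $\ve\ell/\eta\to0$, it follows that $F(t/\ve,z+\ell/2)\ge\ell/4-o(\ell)$. Together with \eqref{e4.4}, this gives $\int_z^{z+\ell/2}U(t/\ve,y)\,dy=o(\ell)$, uniformly in $z$ and locally uniformly in $t>0$. Thus
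\begin{equation}\label{e4.5}
P_n1_{\R\setminus E^+}\to0,\qquad N_n1_{\R\setminus E^-}\to0\qquad\text{in }L^1_\loc(Q).
\end{equation}

\emph{Step 2: the limit system.} Let $0\le\varphi\in C_c^\infty(Q)$. Let $\zeta$ be $1$-periodic, with $0\le\zeta\le1$ and $\|\zeta\|_{C^2}\le C\delta^{-2}$. Test the first line of \eqref{e4.2} with $\varphi\,\zeta((y-z)/\ell)$. Since $J^+\le CP_n$ and $\ve\lambda^{-2}\delta^{-2}\le\ell^{-1/4}$,
\begin{equation}\label{e4.6}
\int\varphi\zeta\,dm_n-\frac1\lambda\int\varphi\zeta'J^+\le C\int_{\operatorname{supp}\varphi}\zeta P_n+C\ell^{-1/4}.
\end{equation}
Choosing $\zeta'=-1$ outside $[-\delta,\delta]+\Z$, we find $\int\varphi J^+\le C\lambda$. The same bound holds for $J^-$.

Multiplying the equation by $\ve\varphi u$ gives
\[
\int\varphi|\ve\nabla u|^2\le C\ve+\int\varphi(J^++J^-)|\ve\po_1u| .
\]
As $J^\pm\le1$, we obtain $\int\varphi|\po_yu|^2\le C\lambda$. Now write $\bar a=a+\psi''$ and integrate by parts. Since $a=b_n^+$ outside a set of density $4\delta$,
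\[
\bar a\int\varphi\,h(u)\le\int\varphi J^++C\delta+C\ell_{n-1}\lambda^{1/2}\longrightarrow0 .
\]
So $h(\pm u)\to0$ in $L^1_\loc$, and hence $P_n^2-P_n\to0$ and $N_n^2-N_n\to0$ in $L^1_\loc$. Therefore every limit point $(P,N,m)$ of $(P_n,N_n,m_n)$ solves \eqref{e2.3} with $c=1$ and $\rho=\frac12$.

\emph{Step 3: conclusion.} For even $n$ we have $E^+=E^-$. Since $P_n+N_n=|u|\le1$, \eqref{e4.5} gives $P+N\le\frac12$, and Lemma~\ref{L:2.1}(a) applies.

For odd $n$, take $\zeta$ equal to $1$ on $[\delta,\frac12+\delta]$ and supported in $[-\delta,\frac12+2\delta]$, with $\zeta'\le0$ outside $[-\delta,\delta]$, all modulo $1$. Then $\zeta'J^+\le0$, so \eqref{e4.5} and \eqref{e4.6} give $\int\varphi\zeta\,dm_n\to0$. The equation for $N_n$ gives the same conclusion with $\zeta$ shifted by $\frac12$. The two cutoffs add up to at least $1$. Hence $m=0$ in $\{t>0\}$, and Lemma~\ref{L:2.1}(b) completes the proof of Theorem~\ref{T:3}.\qed

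\section{Compact cell orbits, proof of Theorem \ref{T:4}}\label{S:5}

Take expectations in the cell equation and in \eqref{e2.1}. The divergence terms drop out by stationarity. Thus $S_\tau$ is a strongly continuous semigroup of contractions of $\cV$ that preserve order and expectation. The following construction is classical; compare \cite{DS}.

\begin{lemma}\label{L:5.1}
Let $G$ be the set of pointwise limits on $\cC$ of sequences $S_{\tau_j}$ with $\tau_j\to\infty$. Then $G$ is a compact metrizable abelian group. Its identity $\Pi$ satisfies $\|S_\tau v-S_\tau\Pi v\|\to0$ for $v\in\cC$, and $G$ acts by isometries on the closed set $\cR=\Pi\cC$. The map $\tau\mapsto g_\tau=S_\tau\Pi$ extends to a continuous homomorphism $\R\to G$ with dense range.
\end{lemma}

\begin{proof}
The set $\cC$ is closed, separable and invariant, and its orbits are relatively compact. So $G$ is a nonempty compact metrizable commutative semigroup of contractions, with continuous product. Given $g=\lim S_{\tau_j}$ and $g'=\lim S_{\tau_j'}$, we may assume $\tau_j'-\tau_j\to\infty$. A limit point $g''$ of $S_{\tau_j'-\tau_j}$ satisfies $g''g=g'$. Hence $G$ is a group.

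The quantity $\|S_\tau v-S_\tau\Pi v\|$ is nonincreasing, and along a sequence it tends to $\|\Pi v-\Pi^2v\|=0$. On $\cR=\{v\in\cC:\Pi v=v\}$, each $g$ and its inverse are contractions, so $g$ is an isometry. Finally, $g_{\tau+s}=g_\tau g_s$, and $S_{\tau_j}\to g$ implies $g_{\tau_j}\to g$.
\end{proof}

We enlarge the medium so that the orbits in $\cR$ become stationary. Let $\Sigma=G\times\Om$, with the product of Haar measure and $\mathbb P$. The action $\mathbf T_{\tau,y}(g,\om)=(g_\tau g,T_y\om)$ of $\R^{1+d}$ is ergodic. Let $\cW$ be the set of measurable maps $v:G\to\cV$, viewed as a subset of $L^1(\Sigma)$, and put
\[
(\mathbf S_sv)(g)=S_s\bigl(v(g_{-s}g)\bigr).
\]
These maps are again contractions that preserve order and mean. For a.e.\ $\sigma\in\Sigma$ and a.e.\ $\tau$, the cell equation carries $v(\mathbf T_{\tau,y}\sigma)$ to $(\mathbf S_sv)(\mathbf T_{\tau+s,y}\sigma)$ in time $s$. For $v\in\cR$ define $\hat v\in\cW$ by $\hat v(g)=gv$. Then $\mathbf S_s\hat v=\hat v$.

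\begin{lemma}\label{L:5.2}
If $v\in\cW$ and $\mathbf S_sv=v$ for all rational $s>0$, then $v=\hat v_*$ for some $v_*\in\cR$.
\end{lemma}

\begin{proof}
Fix $g'\in G$ and let $D(g)=\|v(g'g)-v(g)\|$. Then $D(g_sg)\le D(g)$ a.e., and equality holds by invariance of Haar measure. So $D$ is invariant under a dense subgroup and is a.e.\ equal to its mean. That mean tends to zero as $g'\to\Pi$. Hence the convolutions of $v$ with an approximate identity converge uniformly, and we may take $v$ continuous. With $v_*=v(\Pi)$ we get $S_sv_*=v(g_s)$ for all $s\ge0$. Thus $v_*\in\cC$, and passing to limits gives $gv_*=v(g)$ for every $g\in G$. In particular $\Pi v_*=v_*$.
\end{proof}

Fix $R>\|w_\pm\|_\infty$ and let $\la\cdot\ra$ denote the integral over $\Xi=\Sigma\times(-R,R)$. Put
\[
a=\po_\xi A,\qquad\chi_v=1_{\{\xi<v\}},\qquad f\sd k=f(1-k)+k(1-f).
\]
By equidistribution of $g_\tau$ in $G$, the limit defining $\mathcal Q$ exists, and for $v,v'\in\cR$,
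\begin{equation}\label{e5.1}
\|v-v'\|=\la\chi_{\hat v}\sd\chi_{\hat v'}\ra,\qquad\mathcal Q(v,v')=\la a\,(\chi_{\hat v}\sd\chi_{\hat v'})\ra .
\end{equation}
Let $\cK$ be the closed convex hull of $\{\chi_{\hat v}:v\in\cR\}$ in $L^2(\Xi)$. A measurable $f:Q\to\cK$ is a \emph{generalized solution} with datum $U_0:\R^d\to\cR$ if, for every $k\in\cK$,
\begin{equation}\label{e5.2}
\po_t\la f\sd k\ra+\Div\la a\,(f\sd k)\ra\le0,
\end{equation}
in the weak form with initial value $\la\chi_{\hat U_0}\sd k\ra$. The inequality is affine in $k$, so it suffices to check it for $k=\chi_{\hat v}$ with $v$ in a dense subset of $\cR$. By \eqref{e5.1}, $U$ is an effective solution if and only if $\chi_{\hat U}$ is a generalized solution.

\begin{proof}[Proof of Theorem \ref{T:4}]
We begin with step data $u_0(x,\cdot)=\sum_i1_{D_i}(x)v_i$, where $v_i\in\cC$ and the $D_i$ are finitely many disjoint cubes and the complement of their union. For $\sigma=(g,\om)$, let $u^\ve_\sigma$ be the solution in the medium $\om$ with datum $\sum_i1_{D_i}(x)(gv_i)(T_{x/\ve}\om)$.

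\emph{Step 1: two-scale limits.} Take countable dense sets $\cR_0\subset\cR$ and $\cW_0\subset\cW$. We arrange that $\cW_0$ contains $w_\pm$ and all $\hat v$ with $v\in\cR_0$, and is invariant under $\mathbf S_s$ for rational $s$. Let $\mathcal D$ be a countable $\mathbb Q$-algebra of bounded functions on $\Xi$, closed under absolute values. We require it to contain $1$, the components of $a$, the $\chi_v$ with $v\in\cW_0$, and the indicators of products of rational intervals with the sets of a countable generating algebra of $\Sigma$.

For a.e.\ $\sigma$, the ergodic theorem gives $\int_{-R}^R\psi(\mathbf T_{(t,x)/\ve}\sigma,\xi)\,d\xi\wto\la\psi\ra$ for all $\psi\in\mathcal D$. Fix such a $\sigma$, discarding further null sets where indicated below. Any sequence $\ve\to0$ has a subsequence along which
\[
\int_{-R}^R1_{\{\xi<u^\ve_\sigma\}}\,\psi(\mathbf T_{(t,x)/\ve}\sigma,\xi)\,d\xi
\]
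converges weakly-$\star$ for all $\psi\in\mathcal D$. The limit is linear in $\psi$ and bounded by $\la|\psi|\ra$, so it has the form $\la f(t,x)\psi\ra$. The function $f(t,x)$ is nonincreasing in $\xi$, and $\chi_{w_-}\le f\le\chi_{w_+}$. For $v\in\cW_0$, the function $|u^\ve_\sigma-v(\mathbf T_{(t,x)/\ve}\sigma)|$ converges weakly to $\la f\sd\chi_v\ra$. The corresponding Kato flux converges weakly to $\la a\,(f\sd\chi_v)\ra$.

\emph{Step 2: $f$ takes values in $\cK$.} Let $v\in\cW_0$, let $s>0$ be rational, and let $0\le\varphi\in C_c^\infty(Q)$. Apply \eqref{e2.1} between the times $t$ and $t+\ve s$. For a.e.\ $\sigma$ and a.e.\ $t$,
\begin{multline*}
\int\varphi(t,x)\,\bigl|u^\ve_\sigma(t+\ve s,x)-(\mathbf S_sv)(\mathbf T_{(t+\ve s,x)/\ve}\sigma)\bigr|\,dx\\
\le\int\varphi(t,x)\,\bigl|u^\ve_\sigma(t,x)-v(\mathbf T_{(t,x)/\ve}\sigma)\bigr|\,dx+C\ve s .
\end{multline*}
Integrate over a bounded time interval containing the support of $\varphi$, and pass to the limit. Since $\la\chi_{\mathbf S_sv}\ra=\la\chi_v\ra$, we get for a.e.\ $(t,x)$
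\begin{equation}\label{e5.3}
\la f\chi_{\mathbf S_sv}\ra\ge\la f\chi_v\ra .
\end{equation}
By density, this holds for all $v\in\cW$ and all rational $s>0$ at once.

Fix such a point $(t,x)$. Write $f=\int_0^1\chi_{v_r}dr$, where $\{f>r\}=\{\xi<v_r\}$ and $v_r\in\cW$ is nonincreasing in $r$. Put $f'=\int_0^1\chi_{\mathbf S_sv_r}dr$. Since $\mathbf S_s$ preserves order and mean,
\[
\la f'^2\ra=\int_0^1\!\!\int_0^1\la\chi_{\mathbf S_sv_{\max(r,r')}}\ra\,dr\,dr'=\la f^2\ra .
\]
By \eqref{e5.3}, $\la ff'\ra\ge\la f^2\ra$. Hence $\la(f-f')^2\ra\le0$, that is, $f'=f$. Comparing level sets gives $\mathbf S_sv_r=v_r$ for a.e.\ $r$. Lemma~\ref{L:5.2} now shows that $f(t,x)\in\cK$.

\emph{Step 3: identification.} For $v\in\cR_0$ and a.e.\ $\sigma$, the function $\hat v(\mathbf T_{(t,x)/\ve}\sigma)$ is an entropy solution. Also, by the ergodic theorem on $\Om$ and Fubini's theorem,
\[
|gv_i-gv|(T_{x/\ve}\om)\wto\|gv_i-gv\|=\|\Pi v_i-v\| .
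\]
Passing to the limit in \eqref{e2.1}, we see that $f$ is a generalized solution with datum $\Pi u_0$. By Proposition~\ref{P:6.1} below, $f=\chi_{\hat U}$, where $U$ is the unique effective solution. So $f$ depends neither on the subsequence nor on $\sigma$. Write $v^\ve=(S_{t/\ve}v)(T_{x/\ve}\om)$. We have shown that for a.e.\ $g$, almost surely,
\begin{equation}\label{e5.4}
|u^\ve_\sigma-(gv)^\ve|\wto\|U-v\|\qquad\text{for all }v\in\cR_0 .
\end{equation}

\emph{Step 4: removal of $g$.} Fix an integer $s>0$. By \eqref{e2.1} inside each $D_i$, the function $u^\ve(\ve s,\cdot)$ differs from $\sum_i1_{D_i}(S_sv_i)(T_{x/\ve}\om)$ by $o(1)$ in $L^1(\varpi\,dx)$. The same holds for $u^\ve_\sigma$, with $gv_i$ in place of $v_i$. Apply \eqref{e2.2} from time $\ve s$, use the ergodic theorem, and then let $s\to\infty$. Almost surely, for all $t>0$,
\[
\limsup_{\ve\to0}\int|u^\ve-u^\ve_\sigma|(t)\,\varpi\,dx\le Ce^{Ct}\max_i\|\Pi v_i-gv_i\| .
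\]
Similarly, $\limsup\int|v^\ve-(gv)^\ve|\,\varpi\,dx\le Ce^{Ct}\|v-gv\|$. Let $g\to\Pi$ along a sequence for which \eqref{e5.4} holds. This proves \eqref{e1.6} for $v\in\cR_0$, and then for each $v\in\cR$ by \eqref{e2.2}.

\emph{Step 5: general data.} Approximate $\zeta$ locally in measure by step functions, and let $u_0^j$ be the resulting data. The random variable
\[
\sup\{|v_0(z,\om)-v_0(z',\om)|:|z|,|z'|\le M,\ |z-z'|\le\delta\}
\]
has mean tending to zero with $\delta$, for each $M$. The ergodic theorem therefore gives, almost surely,
\[
\lim_{j\to\infty}\limsup_{\ve\to0}\int|u_0-u_0^j|(x,T_{x/\ve}\om)\,\varpi\,dx=0 .
\]
Likewise $\int\|u_0-u_0^j\|\,\varpi\,dx\to0$. By \eqref{e6.1}, the effective solutions $U^j$ converge to an effective solution $U$ with datum $\Pi u_0$, and $U$ is unique. By \eqref{e2.2}, the convergence \eqref{e1.6} passes to the limit $j\to\infty$.
\end{proof}

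\begin{proof}[Proof of Corollary \ref{C:1}]
Steady states have one-point orbits, and constants are steady states when $\Div_yA=0$. This gives (a).

For (b) we use Panov's theorem \cite{Pa1,Pa2}: for a genuinely nonlinear flux, every uniformly bounded sequence of entropy solutions of the cell equation is relatively compact in $L^1_\loc$. Let $v\in\cV$ and $\tau_j\to\infty$. A subsequence of $S_{\tau_j-1+\tau}v$ converges in $L^1(\T^d)$ for some $\tau\in(0,1)$. By contraction, $S_{\tau_j}v$ converges along it as well. So $\cC=\cV$. Finally, changing $\om\in\T^d$ amounts to translating $x$ and $\zeta$ by $O(\ve)$. By \eqref{e2.2}, this does not affect the limit.
\end{proof}

\section{A rigidity and uniqueness result}\label{S:6}

It remains to prove the result used in Steps 3 and 5. We keep the notation of Section~\ref{S:5}.

\begin{proposition}[rigidity]\label{P:6.1}
Every generalized solution has the form $\chi_{\hat U}$, with $U$ an effective solution. Two effective solutions $U,U'$ with data $U_0,U_0'$ satisfy, for a.e.\ $t$,
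\begin{equation}\label{e6.1}
\int\|U-U'\|(t,x)\,\varpi\,dx\le e^{Ct}\int\|U_0-U_0'\|\,\varpi\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Let $f,f'$ be generalized solutions with data $U_0,U_0'$. If $k$ is an indicator, then $f\sd k=|f-k|$. So \eqref{e5.2} implies
\[
\operatorname*{ess\,lim\,sup}_{t\to0}\int\la|f(t,x)-\chi_{\hat v}|\ra\,\phi\,dx\le\int\|U_0-v\|\,\phi\,dx
\]
for $v\in\cR$ and $0\le\phi\in C_c^\infty$, and by density for $0\le\phi\in L^1$. Approximating $U_0$ by simple functions, we see that $f(t)\to\chi_{\hat U_0}$ in $L^1(\varpi\,dx;L^1(\Xi))$ as $t\to0$ outside a null set. The same holds for $f'$.

Let $f_\delta,f_\delta'$ be mollifications in $(t,x)$, defined for $t>\delta$. They take values in the convex set $\cK$. By \eqref{e5.2}, at every point,
\[
\bigl\la(\po_tf_\delta+a\cdot\nabla f_\delta)(1-2k)\bigr\ra\le0\qquad\text{for all }k\in\cK .
\]
Take $k=f_\delta'(t,x)$, exchange the roles of $f$ and $f'$, and add the two inequalities. Letting $\delta\to0$, we obtain
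\[
\po_t\la f\sd f'\ra+\Div\la a\,(f\sd f')\ra\le0 .
\]
Since $f\sd f'\ge0$ and $a$ is bounded, Gronwall's lemma gives
\[
\int\la f\sd f'\ra(t)\,\varpi\,dx\le e^{Ct}\int\|U_0-U_0'\|\,\varpi\,dx .
\]
For $f=\chi_{\hat U}$ and $f'=\chi_{\hat U'}$, this is \eqref{e6.1}. For $f'=f$ it gives $f(1-f)=0$, so $f(t,x)$ is an indicator belonging to $\cK$.

For an indicator $f$ and any convex combination $k=\sum c_i\chi_{\hat v_i}$, we have $\la|f-k|\ra=\sum c_i\la|f-\chi_{\hat v_i}|\ra$. Hence $f(t,x)$ is a limit of functions $\chi_{\hat v}$. By \eqref{e5.1} and the completeness of $\cR$, it is itself of this form.
\end{proof}

\end{document}
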